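\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Multiple zeros of Mittag-Leffler functions]{Multiple zeros of Mittag-Leffler functions and the eigenvalues of fractional boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which eigenvalues of a Caputo or Riemann-Liouville derivative of order $1<\alpha<2$ on an interval can be multiple. Under four standard boundary conditions, the eigenvalues are given by the zeros of a Mittag-Leffler function. First we prove that every non-real zero is simple. Then we prove that real zeros are created in pairs as $\alpha$ increases, and are never destroyed. Hence all eigenvalues are simple, except along a sequence of orders tending to $2$, where exactly one eigenvalue is double. This settles a conjecture of Jin and Rundell. We also treat $0<\alpha<1$, which completes the solution of the multiple zero problem for the classical function $E_\alpha$, $\alpha>0$.
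\end{abstract}

\maketitle

\section{Introduction}

Let $1<\alpha\le 2$, and consider the eigenvalue problem
\begin{equation}\label{evp}
-\partial_x^\alpha y(x)=\lambda y(x)\quad\text{for $0<x<1$},\qquad y(0)=y(1)=0,
\end{equation}
where $\partial_x^\alpha$ is the Caputo fractional derivative. Its eigenvalues are the roots of $E_{\alpha,2}(-\lambda)=0$, where
\begin{equation}\label{ML}
E_{\alpha,\beta}(z)=\sum_{k=0}^\infty\frac{z^k}{\Gamma(\alpha k+\beta)}
\end{equation}
is the Mittag-Leffler function. The condition $y'(0)=0$ in place of $y(0)=0$ leads to $E_\alpha:=E_{\alpha,1}$. This is the eigenvalue problem for a spectrally negative stable process, reflected at its infimum \cite{BKMSS} and killed at level one. The Riemann-Liouville derivative leads to $E_{\alpha,\alpha}$ under an absorbing condition at the origin, and to $E_{\alpha,\alpha-1}$ under a no-flux condition.

If $\alpha=2$, these characteristic functions are $\sin\sqrt\lambda/\sqrt\lambda$ and $\cos\sqrt\lambda$, so that all eigenvalues are real and simple. If $1<\alpha<2$, only finitely many eigenvalues are real. Asymptotic formulae show that the eigenvalues of large modulus are simple \cite{Djrbashian,PS}, but they give no control of the others. Jin and Rundell \cite[Section 4, conjecture (a)]{JR} conjectured that all eigenvalues of \eqref{evp} are simple. They also computed that a conjugate pair of eigenvalues reaches the real axis near $\alpha=1.5991$, so one should expect exceptions at special values of $\alpha$. The difficulty is to show that nothing else goes wrong.

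For $E_\alpha$ itself, the study of the zeros goes back to Wiman \cite{Wiman}. They are negative and simple when $\alpha\ge2$, see Popov and Sedletskii \cite[Chapter 3]{PS}. Sedletskii \cite{Sedletskii} took up the problem of multiple zeros for $\alpha<1$, and excluded them when $1/\alpha$ is an integer. For $1<\alpha<2$, the real zeros of Mittag-Leffler functions have been counted numerically \cite{CC,HVA}, and there are rigorous results on their existence and number \cite{Popov,Pskhu}. The computations suggest that this number increases with $\alpha$ in steps of two, but we know of no proof.

This paper answers these questions for all four functions. Theorem \ref{nonreal} shows that the non-real zeros are always simple. Theorem \ref{real} shows that a multiple zero occurs exactly when $\alpha$ belongs to a sequence $\alpha_1<\alpha_2<\cdots$ tending to $2$. There is then only one such zero, it is double, and it splits into two real zeros as $\alpha$ increases. Thus the conjecture of Jin and Rundell is true for $\alpha$ outside a discrete set, and false on that set (Corollary \ref{eigen}). Corollary \ref{classical} describes the multiple zeros of $E_\alpha$ for every $\alpha>0$.

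Our method resembles a device of Baeumer, Kov\'acs, Meerschaert, Schilling and Straka \cite[Section 5]{BKMSS}. They write the resolvent of the reflected stable process as a sum of two Mittag-Leffler terms that grow exponentially. They estimate it by cancelling the growth, and expressing the rest through Laplace integrals of positive densities. We use a similar cancellation at a multiple zero. There a function and its derivative both vanish, so we may add multiples of them to any quantity that we wish to study. We choose the multiples to remove exponential terms, and then show that the Laplace integral that remains has a definite sign.

\bigskip\noindent
\textbf{Notation.} Powers and logarithms take their principal values, and $re^{\pm i\pi}$ denotes a point on the upper or lower edge of the cut $(-\infty,0]$. For $x>0$ we write
\[
\Ha[F](x)=\frac1{2\pi i}\int e^{xs}F(s)\,ds ,
\]
where the contour comes from $-\infty$ along the lower edge, circles the origin and all poles of $F$, and returns along the upper edge. Thus $\Ha[s^{-p}](x)=x^{p-1}/\Gamma(p)$ and $\Ha[F'](x)=-x\Ha[F](x)$. Our functions $F$ grow at most polynomially, have no poles on the cut, and are $O(|s|^{-p})$ at the origin for some $p<1$. Hence the contour can be collapsed to give
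\begin{equation}\label{collapse}
\Ha[F](x)=\sum\operatorname{Res}\big(e^{xs}F(s)\big)+\frac1{2\pi i}\int_0^\infty e^{-xr}\big[F(re^{-i\pi})-F(re^{i\pi})\big]\,dr .
\end{equation}
If $F(\bar s)=\overline{F(s)}$, the last term is $-\pi^{-1}\int_0^\infty e^{-xr}\Im F(re^{i\pi})\,dr$.

\section{The non-real zeros}

Given $1<\alpha<2$, define
\[
\delta=\pi-\frac\pi\alpha,\qquad \omega=e^{i\pi/\alpha}=-e^{-i\delta},\qquad \kappa=\frac{\sin\alpha\delta}{\pi},
\]
so that $0<\delta<\pi/2$ and $0<\alpha\delta=\pi(\alpha-1)<\pi$. Let
\begin{equation}\label{Delta}
\Delta(r)=(r^\alpha-e^{i\alpha\delta})(r^\alpha-e^{-i\alpha\delta})=2r^\alpha\big(\cosh(\alpha\log r)-\cos\alpha\delta\big).
\end{equation}
This function is positive for $r>0$, and its only zeros in $\Re r>0$ are $e^{\pm i\delta}$.

Since $E_{\alpha,0}(z)=zE_{\alpha,\alpha}(z)$ and $E_{\alpha,-1}(z)=zE_{\alpha,\alpha-1}(z)$, the four cases $\beta=2,1,\alpha,\alpha-1$ correspond, in this order, to the functions
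\[
u_j(x)=x^{j-1}E_{\alpha,j}(-x^\alpha),\qquad j=2,1,0,-1 .
\]
A point $x\ne0$ is a zero of $u_j$ if and only if $-x^\alpha$ is a zero of $E_{\alpha,\beta}$, with the same multiplicity. Note that $u_j'=u_{j-1}$. We write $u=u_j$ when $j$ is fixed.

Expanding in powers of $s^{-\alpha}$ shows that $u=\Ha[U]$, where
\begin{equation}\label{U}
U(s)=\frac{s^{\alpha-j}}{s^\alpha+1},\qquad U(re^{i\pi})=(-1)^j\,\frac{r^{\alpha-j}(r^\alpha-e^{i\alpha\delta})}{\Delta(r)} .
\end{equation}
The poles of $U$ are $\omega$ and $\bar\omega$. Then \eqref{collapse} yields the well-known decomposition (e.g., see Gorenflo and Mainardi \cite{GM})
\begin{equation}\label{split}
u(x)=\frac{\omega^{1-j}e^{\omega x}+\bar\omega^{1-j}e^{\bar\omega x}}{\alpha}+(-1)^j\kappa f(x),\qquad f(x)=\int_0^\infty e^{-xr}\frac{r^{\alpha-j}}{\Delta(r)}\,dr ,
\end{equation}
which extends analytically to $\Re x>0$. Either exponential can be cancelled:
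\begin{equation}\label{cancel}
\begin{split}
u'-\bar\omega u&=\frac{2i\sin\delta}{\alpha}\,\omega^{1-j}e^{\omega x}+(-1)^j\kappa\,(f'-\bar\omega f),\\
u'-\omega u&=-\frac{2i\sin\delta}{\alpha}\,\bar\omega^{1-j}e^{\bar\omega x}+(-1)^j\kappa\,(f'-\omega f).
\end{split}
\end{equation}

\begin{theorem}\label{nonreal}
Let $1<\alpha<2$ and $\beta\in\{2,1,\alpha,\alpha-1\}$. Then all zeros of $E_{\alpha,\beta}$ lie in the half-plane $\Re z<0$, and every non-real zero is simple.
\end{theorem}

\begin{proof}
First we locate the zeros. Apply \eqref{collapse} to $s^{\alpha-2}/(s^\alpha-1)$, whose only pole is $s=1$, to see that
\[
wE_{\alpha,2}(w^\alpha)=\frac{e^w}{\alpha}-\kappa\int_0^\infty e^{-wr}\frac{r^{\alpha-2}}{|r^\alpha e^{i\pi\alpha}-1|^2}\,dr
\]
for $w>0$, and hence for $\Re w>0$. Letting $w\downarrow0$ shows that the positive measure in the last term has total mass $1/\alpha$, including the factor $\kappa$. So for $\Re w>0$ that term has modulus less than $1/\alpha<|e^w|/\alpha$. Since also $E_{\alpha,2}(0)=1$, the function $E_{\alpha,2}$ has no zeros in $\Re z\ge0$.

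Suppose now that $\beta\ge1$ and that all zeros $z_k$ of $E_{\alpha,\beta}$, repeated according to multiplicity, lie in $\Re z<0$. This function has order $1/\alpha<1$ and is not a polynomial, so it has infinitely many zeros. Hadamard's theorem and the identity $E_{\alpha,\beta-1}=(\beta-1)E_{\alpha,\beta}+\alpha zE_{\alpha,\beta}'$ give
\[
\frac{E_{\alpha,\beta-1}(z)}{zE_{\alpha,\beta}(z)}=\frac{\beta-1}{z}+\alpha\sum_k\frac1{z-z_k}.
\]
The right-hand side has positive real part when $\Re z\ge0$ and $z\neq0$. Use this with $\beta=2$, then with $\beta=1$, and then with $\beta=\alpha$. None of the four functions vanishes at the origin, and so the first assertion follows.

Next suppose that $z$ is a non-real multiple zero. By symmetry we may assume that $\Im z<0$. Since $\Re z<0$, we can write $z=-x^\alpha$ with $x=Re^{i\theta}$ and $0<\theta<\pi/(2\alpha)$. Then $u(x)=u'(x)=0$.

Lemma \ref{wide} shows that $u'(x)-\bar\omega u(x)\ne0$ if $\delta\le\theta<\pi/2$. Hence $\theta<\delta$. Both lines of \eqref{cancel} vanish at $x$, and $|e^{\omega x}|<|e^{\bar\omega x}|$ because $\Im x>0$. Therefore
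\[
0>|f'(x)-\bar\omega f(x)|^2-|f'(x)-\omega f(x)|^2=4\sin\delta\;\Im\big(f'(x)\overline{f(x)}\big).
\]
This contradicts Lemma \ref{narrow}, and the proof is complete.
\end{proof}

When $\alpha<1$ there is only one exponential to cancel, and the argument is shorter.

\begin{theorem}\label{small}
If $0<\alpha<1$, then every zero of $E_\alpha$ is simple.
\end{theorem}

\begin{proof}
By symmetry it suffices to consider $0\le\arg z\le\pi$. Suppose first that $\pi\alpha<\arg z\le\pi$. Then $\log(s^\alpha-z)$ has a holomorphic branch on the cut plane. Integrate by parts in $E_\alpha(z)=\Ha[s^{\alpha-1}/(s^\alpha-z)](1)$ and use \eqref{collapse} to get
\[
E_\alpha(z)=\frac1{2\pi i\alpha}\int_0^\infty e^{-r}\big[\log(r^\alpha e^{i\pi\alpha}-z)-\log(r^\alpha e^{-i\pi\alpha}-z)\big]\,dr .
\]
If $z<0$, the bracket is $2i\arg(r^\alpha e^{i\pi\alpha}-z)$, so that $E_\alpha(z)>0$. If $\Im z>0$, then
\[
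\Im E_\alpha(z)=\frac1{2\pi\alpha}\int_0^\infty e^{-r}\log\frac{|r^\alpha e^{-i\pi\alpha}-z|}{|r^\alpha e^{i\pi\alpha}-z|}\,dr ,
\]
and the integrand is positive. By Fatou's lemma, $\Im E_\alpha(z)>0$ also on the ray $\arg z=\pi\alpha$. Hence there are no zeros with $\pi\alpha\le\arg z\le\pi$.

It remains to show that $y(w)=E_\alpha(w^\alpha)$ has no multiple zero $w=Re^{i\gamma}$ with $R>0$ and $0\le\gamma<\pi$. For $w>0$ we have $y'-y=\Ha[(s-1)s^{\alpha-1}/(s^\alpha-1)]$. The pole at $s=1$ cancels, and \eqref{collapse} gives
\[
y'(w)-y(w)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty e^{-wr}r^{-1/2}\,\Psi(\log r)\,dr,\qquad \Psi(\zeta)=\frac{\cosh(\zeta/2)}{\cosh\alpha\zeta-\cos\pi\alpha}.
\]
Since $\Psi$ is holomorphic in $|\Im\zeta|<\pi$, we can continue this identity by turning the ray of integration, and obtain
\begin{equation}\label{smallrot}
(y'-y)(Re^{i\gamma})=\frac{\sin\pi\alpha}{\pi}\,e^{-i\gamma/2}\int_{\R}\exp(-Re^t+t/2)\,\Psi(t-i\gamma)\,dt .
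\end{equation}
The real part of $\Psi(t-i\gamma)$ is a positive multiple of
\[
\cos\tfrac\gamma2\,(\cosh\alpha t\cos\alpha\gamma-\cos\pi\alpha)+\tanh\tfrac t2\,\sinh\alpha t\,\sin\tfrac\gamma2\,\sin\alpha\gamma .
\]
Now $\tanh(t/2)\sinh\alpha t\ge\tanh(\alpha t/2)\sinh\alpha t=\cosh\alpha t-1$, so this expression is at least
\[
\cos\tfrac\gamma2\,(\cos\alpha\gamma-\cos\pi\alpha)+(\cosh\alpha t-1)\cos\big((\alpha-\tfrac12)\gamma\big)>0 .
\]
Then \eqref{smallrot} does not vanish, and the theorem follows.
\end{proof}

\begin{remark}
Zero-free regions like those in the first parts of these two proofs are known, see \cite{OP,PS,Sedletskii}. We included the arguments for completeness. Simon \cite{Simon} used the combination $y-y'$ on the positive axis, where it is completely monotone for $1<\alpha<2$, to study suprema of stable processes.
\end{remark}

\section{The real zeros}

In this section we fix one of the four choices $\beta=2$, $\beta=1$, $\beta=\alpha$, $\beta=\alpha-1$, and let $\alpha$ vary. Write $N(\alpha)$ for the number of real zeros of $E_{\alpha,\beta}$, counted with multiplicity. Set $N_0=0,1,1,2$ in the four cases, respectively.

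\begin{theorem}\label{real}
For each of the four choices of $\beta$, there is a sequence $1=\alpha_0<\alpha_1<\alpha_2<\cdots$ tending to $2$ with the following properties, for $1<\alpha<2$.
\begin{itemize}
\item[(i)] If $\alpha\notin\{\alpha_1,\alpha_2,\dots\}$, then all zeros of $E_{\alpha,\beta}$ are simple.
\item[(ii)] If $\alpha=\alpha_k$ for some $k\ge1$, then $E_{\alpha,\beta}$ has exactly one multiple zero. It is double, and it is the real zero of largest modulus.
\item[(iii)] If $\alpha_k\le\alpha<\alpha_{k+1}$ for some $k\ge0$, then $N(\alpha)=N_0+2k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{nonreal}, we only need to study the zeros of $u=u_j$ on $(0,\infty)$. Cancelling both exponentials in \eqref{split} gives
\begin{equation}\label{ode}
(-1)^j\big(u_j''+2\cos\delta\,u_j'+u_j\big)(x)=\kappa\int_0^\infty e^{-xr}\,|r-e^{i\delta}|^2\,\frac{r^{\alpha-j}}{\Delta(r)}\,dr>0 .
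\end{equation}
Hence any multiple zero $x_0>0$ is exactly double, and
\begin{equation}\label{second}
(-1)^ju''(x_0)>0 .
\end{equation}

First we show that a double zero $x_0$ is the last zero of $u$, so that there can be only one. Let $v(x)=(-1)^je^{x\cos\delta}u(x)$. By \eqref{ode} we have $v''+v\sin^2\delta=q$, where $q$ is a mixture of the exponentials $e^{(\cos\delta-r)x}$. Thus $q$ is positive and strictly convex. Since $v(x_0)=v'(x_0)=0$,
\begin{equation}\label{duhamel}
\begin{split}
v(x)\sin^2\delta={}&q(x_0)\big[1-\cos((x-x_0)\sin\delta)\big]\\
&+\int_{x_0}^xq'(y)\big[1-\cos((x-y)\sin\delta)\big]\,dy .
\end{split}
\end{equation}
Suppose that $q'(x_0)\le0$. Then $q'<0$ on $(0,x_0)$. So \eqref{duhamel} shows that $v>0$ on $(0,x_0)$, and Fatou's lemma shows that $\liminf_{x\downarrow0}v(x)>0$. For $j=2$ this contradicts $u_2(0)=0$. For $j\le1$ it implies that $(-1)^ju_{j+1}$ is strictly increasing on $(0,x_0)$. This function is nonnegative at the origin, because $u_2(0)=0$, $u_1(0)=1$ and $u_0(0)=0$. Hence $(-1)^ju_{j+1}(x_0)>0$. But the first two derivatives of $u_{j+1}$ vanish at $x_0$, and so \eqref{ode} with index $j+1$ gives the opposite inequality. Therefore $q'(x_0)>0$, and then \eqref{duhamel} shows that $v>0$ on $(x_0,\infty)$.

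Next we show that at a double zero
\begin{equation}\label{transversal}
(-1)^j\,\partial_\alpha u(x_0)<0 .
\end{equation}
The function $s^jU(s)$ depends on $s$ and $\alpha$ only through $s^\alpha$. Hence $\alpha\,\partial_\alpha(s^jU)=s\log s\,(s^jU)'$, that is,
\[
\alpha\,\partial_\alpha U=(sU\log s)'+\big((j-1)\log s-1\big)U .
\]
Apply $\Ha$, on a contour of radius $2$ that does not depend on $\alpha$. Since $\Ha[U]$ and $\Ha[sU]$ vanish at $x_0$, we may add any linear function of $s$ to $s\log s$, and likewise to $\log s$. Let $b=(\pi-\delta)/\sin\delta$ and
\[
\varphi(s)=s\log s+b(1+s\cos\delta),\qquad \chi(s)=\log s-b(s+\cos\delta).
\]
Then
\begin{equation}\label{dalpha}
\alpha\,\partial_\alpha u(x_0)=-x_0\Ha[\varphi U](x_0)+(j-1)\Ha[\chi U](x_0).
\end{equation}
Both $\varphi$ and $\chi$ vanish at $\omega$ and $\bar\omega$, so that \eqref{collapse} contributes no residues.

To compute the integrals along the cut, put $t=\log r$ and $K(r)=(-1)^j\kappa r^{\alpha-j}/\Delta(r)$. At $s=re^{i\pi}$ we have, using \eqref{U},
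\begin{gather*}
U=K(r)\big[\kappa^{-1}(e^{\alpha t}-\cos\alpha\delta)-i\pi\big],\\
\varphi=r\big[b(e^{-t}-\cos\delta)-t-i\pi\big],\qquad \chi=t+b(e^t-\cos\delta)+i\pi .
\end{gather*}
Hence $\Im(\varphi U)=-\pi rK(r)n(t)$ and $\Im(\chi U)=\pi K(r)m(t)$, where
\begin{equation}\label{nmd}
\begin{split}
n(t)&=\kappa^{-1}(e^{\alpha t}-\cos\alpha\delta)+b(e^{-t}-\cos\delta)-t,\\
m(t)&=\kappa^{-1}(e^{\alpha t}-\cos\alpha\delta)-b(e^{t}-\cos\delta)-t .
\end{split}
\end{equation}
Writing $d(t)=\cosh\alpha t-\cos\alpha\delta$ and using \eqref{Delta}, we can rewrite \eqref{dalpha} as
\[
\alpha\,\partial_\alpha u(x_0)=-(-1)^j\frac\kappa2\,J,\qquad J=\int_0^\infty e^{-x_0r}r^{-j}\,\frac{x_0r\,n(t)+(j-1)m(t)}{d(t)}\,dr .
\]
Lemma \ref{kernels} shows that $n>m>0$, and that $n/d$ is bounded and strictly increasing. For $j=1,2$ it follows at once that $J>0$. For $j=0,-1$, set $h(r)=(n/d)(\log r)$ and integrate by parts to get
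\[
J\ge\int_0^\infty e^{-x_0r}r^{-j}(x_0r+j-1)\,h(r)\,dr=\int_0^\infty e^{-x_0r}r^{1-j}h'(r)\,dr>0 .
\]
This proves \eqref{transversal}.

Now we count the zeros. For $0<r<1$ we have $\Delta(r)\le4$ and $r^{\alpha-j}\ge r^3$. Keeping only $r<\frac12\cos\delta$ in the integral for $f$ gives $f(x)\ge e^{-\frac12x\cos\delta}\cos^4\delta/256$. The exponential terms in \eqref{split} add up to at most $2e^{-x\cos\delta}$ in modulus. Therefore
\begin{equation}\label{far}
(-1)^ju(x)>0\quad\text{for}\quad x>X(\alpha):=\frac2{\cos\delta}\log\frac{512}{\kappa\cos^4\delta}.
\end{equation}
Since also $E_{\alpha,\beta}(0)=1/\Gamma(\beta)>0$, the positive zeros of $u$ stay in a compact subset of $(0,\infty)$, locally uniformly in $\alpha\in(1,2)$. In particular $N(\alpha)<\infty$.

Simple zeros persist under small changes of $\alpha$. Near a double zero $x_0$ that occurs at $\alpha=\alpha^*$, the implicit function theorem and \eqref{transversal} show that the set $\{u=0\}$ is a smooth curve $\alpha=A(x)$. It satisfies $A'(x_0)=0$ and, by \eqref{second} and \eqref{transversal},
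\[
A''(x_0)=-u''(x_0)/\partial_\alpha u(x_0)>0 .
\]
So near $x_0$ there is no real zero for $\alpha$ slightly less than $\alpha^*$, and there are two simple real zeros for $\alpha$ slightly greater. Consequently the orders $\alpha$ with a double zero form a closed discrete subset of $(1,2)$. The function $N$ is locally constant off this set, is right-continuous, and jumps up by exactly $2$ at each point of the set.

Finally we examine the two ends of the interval $(1,2)$. As $\alpha\downarrow1$ we have $X(\alpha)=O(\log(1/\delta))$, so that eventually all positive zeros lie in $(0,\pi/\sin\delta)$. On this interval $p(x)=\sin(x\sin\delta)$ is positive, and $(p^2(v/p)')'=pq>0$. Rolle's theorem then gives $N(\alpha)\le2$.

Near the origin, $u_1>0$ and $u_0<0$. Comparing with \eqref{far} shows that $N(\alpha)$ is odd for $j=1,0$, and hence equal to $1$. The function $u_0$ vanishes at $0$, at one positive point, and at infinity. So $u_{-1}=u_0'$ has at least two positive zeros, and $N(\alpha)=2$ for $j=-1$. The function $u_2$ vanishes at $0$ and at infinity, while $u_2'=u_1$ has only one positive zero, and so $N(\alpha)=0$ for $j=2$. Thus $N(\alpha)=N_0$ for all $\alpha$ near $1$.

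As $\alpha\uparrow2$, the function $u_j$ converges pointwise on $(0,\infty)$ to $\pm\sin x$ or $\pm\cos x$, and hence $N(\alpha)\to\infty$. The exceptional orders therefore form an infinite sequence that increases to $2$, and (i)--(iii) follow.
\end{proof}

\begin{corollary}\label{classical}
Let $\alpha>0$, and let $\alpha_1,\alpha_2,\dots\in(1,2)$ be the sequence in Theorem \ref{real} for $\beta=1$. Then $E_\alpha$ has a multiple zero if and only if $\alpha=\alpha_k$ for some $k\ge1$. In that case it has exactly one, which is negative and double.
\end{corollary}

\begin{proof}
For $\alpha<1$ use Theorem \ref{small}, and for $1<\alpha<2$ use Theorems \ref{nonreal} and \ref{real}. We have $E_1(z)=e^z$ and $E_2(z)=\cosh\sqrt z$. The remaining case is due to Popov and Sedletskii \cite[Chapter 3]{PS}, who proved that all zeros of $E_{\alpha,\beta}$ are negative and simple when $\alpha>2$ and $0<\beta\le2\alpha-1$.
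\end{proof}

\begin{remark}
The computations in \cite{JR} place $\alpha_1$ between $1.5991152$ and $1.5991153$ for $\beta=2$, and those in \cite{HVA} give $\alpha_1\approx1.422$ for $\beta=1$. No numerical value is used in our proofs.
\end{remark}

\begin{remark}
Our arguments use the fact that the density in \eqref{split} is a power of $r$ divided by $\Delta(r)$. For general $\beta$ it has an additional factor, linear in $r^\alpha$, which can change sign. We make no claim about those values of $\beta$.
\end{remark}

\section{Fractional eigenvalue problems}

Let $1<\alpha<2$, and write $I^\gamma_xg(x)=\Gamma(\gamma)^{-1}\int_0^x(x-t)^{\gamma-1}g(t)\,dt$. The Caputo derivative is $\partial_x^\alpha y=I_x^{2-\alpha}y''$, the Riemann-Liouville derivative is $D_x^\alpha y=(I_x^{2-\alpha}y)''$, and $D_x^{\alpha-1}y=(I_x^{2-\alpha}y)'$ is, up to sign, the fractional flux. Consider the following operators $L$ on $(0,1)$, each with the condition $y(1)=0$:
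\[
\begin{array}{lll}
\beta=2:&Ly=-\partial_x^\alpha y,&y(0)=0;\\
\beta=1:&Ly=-\partial_x^\alpha y,&y'(0)=0;\\
\beta=\alpha:&Ly=-D_x^\alpha y,&y(0)=0;\\
\beta=\alpha-1:\quad&Ly=-D_x^\alpha y,\quad&D_x^{\alpha-1}y(0)=0.
\end{array}
\]
As usual, the equation $Ly=g$ with the condition at the origin is understood in the integrated form $y=cx^{\beta-1}-I_x^\alpha g$, for some constant $c$. A \emph{Jordan chain} of length $\ell$ at $\lambda$ consists of integrable functions $y_0\ne0,y_1,\dots,y_{\ell-1}$ that satisfy the boundary conditions and $Ly_k=\lambda y_k+y_{k-1}$, where $y_{-1}=0$. An eigenvalue is \emph{simple} if its eigenspace is one-dimensional and it has no chain of length two.

\begin{corollary}\label{eigen}
Let $L$ be one of these four operators, and let $\alpha_k$ be the corresponding sequence in Theorem \ref{real}. If $\alpha\notin\{\alpha_1,\alpha_2,\dots\}$, then every eigenvalue of $L$ is simple. If $\alpha=\alpha_k$, then the largest real eigenvalue has a Jordan chain of length two and none longer, and all other eigenvalues are simple. For $\alpha_k\le\alpha<\alpha_{k+1}$ there are $N_0+2k$ real eigenvalues, counted with algebraic multiplicity.
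\end{corollary}

\begin{proof}
The Volterra equation $\phi=x^{\beta-1}/\Gamma(\beta)-\lambda I_x^\alpha\phi$ has the unique integrable solution $\phi(x,\lambda)=x^{\beta-1}E_{\alpha,\beta}(-\lambda x^\alpha)$. Hence every eigenspace is one-dimensional. The functions $\phi_i=\partial_\lambda^i\phi/i!$ satisfy $\phi_i=-I_x^\alpha(\lambda\phi_i+\phi_{i-1})$ for $i\ge1$. By induction, the solutions of the chain equations with the condition at the origin are exactly $y_k=\sum_{i=0}^kc_{k-i}\phi_i$, with $c_0\ne0$. Then $y_k(1)=0$ for all $k<\ell$ if and only if $\phi_i(1,\lambda)=0$ for all $i<\ell$. So the maximal length of a chain is the order of $-\lambda$ as a zero of $E_{\alpha,\beta}$. Now apply Theorems \ref{nonreal} and \ref{real}.
\end{proof}

\begin{remark}
Let $Y_t$ be the spectrally negative stable process with $\Ee[e^{\lambda Y_t}]=e^{t\lambda^\alpha}$, and let $Z_t=Y_t-\inf_{s\le t}Y_s$ be the reflected process of \cite{BKMSS}. The first time $T$ at which $Z_t$ exceeds $1$ satisfies $\Ee[e^{-\lambda T}]=1/E_\alpha(\lambda)$, see Pistorius \cite{Pistorius}. Corollary \ref{classical} shows that this transform has only simple poles, except at the orders $\alpha_k$, where exactly one pole is double.
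\end{remark}

\section{Kernel estimates}

Here we prove the three sign results that were used in Theorems \ref{nonreal} and \ref{real}. Throughout, $1<\alpha<2$ and $j\in\{2,1,0,-1\}$. The first two results rest on the following elementary fact.

\begin{lemma}\label{quadrant}
If $\zeta=\tau+i\theta$ with $\tau>0$ and $0<\theta\le\pi/\alpha$, then $\sinh\zeta/\sinh\alpha\zeta$ has positive real part and negative imaginary part.
\end{lemma}

\begin{proof}
Let $A=\alpha+1$ and $B=\alpha-1$. The quotient is a positive multiple of
\[
2\sinh\zeta\,\sinh\alpha\bar\zeta=\cosh(A\tau-iB\theta)-\cosh(B\tau-iA\theta).
\]
Since $0<B\theta\le\delta<\pi/2$, the real part is
\[
\cosh A\tau\cos B\theta-\cosh B\tau\cos A\theta>2\cosh B\tau\,\sin\theta\,\sin\alpha\theta\ge0 .
\]
The imaginary part is $\sinh B\tau\sin A\theta-\sinh A\tau\sin B\theta$. We have $B\sinh A\tau>A\sinh B\tau$. We also have $A\sin B\theta\ge B\sin A\theta$, because $A\theta<2\pi$ and $y^{-1}\sin y$ is decreasing on $(0,\pi]$ and negative on $(\pi,2\pi)$. Hence the imaginary part is negative.
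\end{proof}

\begin{lemma}\label{wide}
If $x=Re^{i\theta}$ with $R>0$ and $\delta\le\theta<\pi/2$, then $u'(x)-\bar\omega u(x)\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $\theta>\delta$. Since $\bar\omega=-e^{i\delta}$, we have
\[
f'(x)-\bar\omega f(x)=-\int_0^\infty e^{-xr}g(r)\,dr,\qquad g(r)=\frac{r^{\alpha-j}(r-e^{i\delta})}{\Delta(r)} .
\]
Turn the ray of integration to $\arg r=-\theta$. The only pole crossed is $e^{-i\delta}=-\omega$, where $e^{-xr}g(r)$ has the residue
\[
\rho_0=\frac{\sin\delta}{\alpha\sin\alpha\delta}\,(-\omega)^{1-j}e^{\omega x}.
\]
The integral over the positive axis equals the integral over the new ray minus $2\pi i\rho_0$. In the first line of \eqref{cancel}, the resulting term $2\pi i(-1)^j\kappa\rho_0$ cancels the remaining exponential exactly. Hence
\[
u'(x)-\bar\omega u(x)=-(-1)^j\kappa\int_{\arg r=-\theta}e^{-xr}g(r)\,dr .
\]

Substitute $r=e^\zeta$ with $\zeta=t-i\theta$, and use
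\[
r-e^{i\delta}=2e^{(\zeta+i\delta)/2}\sinh\frac{\zeta-i\delta}2,\qquad \Delta(r)=4r^\alpha\sinh\frac{\alpha(\zeta-i\delta)}2\,\sinh\frac{\alpha(\zeta+i\delta)}2 .
\]
With $\mu=\theta+\delta\in(0,\pi)$ and $\nu=\alpha(\theta-\delta)/2\in(0,\pi/2)$, this gives
\begin{equation}\label{rotated}
C(\theta)\big(u'(x)-\bar\omega u(x)\big)=\int_\R\exp\big(-Re^t+(\tfrac32-j)t\big)\,\frac{\rho(t)}{\sinh(\alpha t/2-i\nu)}\,dt ,
\end{equation}
where
\[
C(\theta)=-\frac{2(-1)^j}{\kappa}\,e^{i((3/2-j)\theta-\delta/2)},\qquad \rho(t)=\frac{\sinh((t-i\mu)/2)}{\sinh(\alpha(t-i\mu)/2)} .
\]
Lemma \ref{quadrant}, applied at $(|t|+i\mu)/2$, shows that $\Re\rho(t)>0$ and $t\Im\rho(t)>0$ for $t\ne0$. Therefore
\[
\Im\frac{\rho(t)}{\sinh(\alpha t/2-i\nu)}=\frac{\Re\rho(t)\cosh(\alpha t/2)\sin\nu+\Im\rho(t)\sinh(\alpha t/2)\cos\nu}{|\sinh(\alpha t/2-i\nu)|^2}>0 ,
\]
and \eqref{rotated} has positive imaginary part.

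Finally let $\theta\downarrow\delta$. The left-hand side of \eqref{rotated} is continuous in $\theta$. For $t\ne0$, the last display tends to $\Im\rho(t)/\sinh(\alpha t/2)>0$, where now $\mu=2\delta$. By Fatou's lemma the left-hand side has positive imaginary part at $\theta=\delta$ as well.
\end{proof}

The next proof begins with the hyperbolic change of variables that Bondesson \cite{Bondesson} uses for Laplace transforms of hyperbolically completely monotone densities. Our density has poles in the right half-plane, so it is not in that class, and positivity needs a different argument.

\begin{lemma}\label{narrow}
If $x=Re^{i\theta}$ with $R>0$ and $0<\theta<\min\{\delta,\pi/(2\alpha)\}$, then
\[
\Im\big(f'(x)\overline{f(x)}\big)>0 .
\]
\end{lemma}

\begin{proof}
Since $\theta<\delta$, we can turn the ray of integration in $f$ and $f'$ by the angle $-\theta$ without crossing a pole. Multiplying the results gives the absolutely convergent integral
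\[
f'(x)\overline{f(x)}=-\int_0^\infty\!\!\int_0^\infty e^{-R(r_1+r_2)}\frac{(r_1r_2)^{\alpha-j}\,r_1e^{-i\theta}}{\Delta(r_1e^{-i\theta})\,\Delta(r_2e^{i\theta})}\,dr_1\,dr_2 .
\]
Substitute $r_1=e^{\sigma-\tau}$ and $r_2=e^{\sigma+\tau}$, and put $\zeta=\tau+i\theta$. By \eqref{Delta}, the denominator equals $4e^{2\alpha\sigma}/Q_\sigma(\zeta)$, where
\[
Q_\sigma(\zeta)=\frac1{(W-W_0)(W-\overline{W_0})},\qquad W=\cosh\alpha\zeta,\qquad W_0=\cosh\alpha(|\sigma|+i\delta).
\]
Note that $Q_\sigma(-\tau+i\theta)=\overline{Q_\sigma(\tau+i\theta)}$. Combining the contributions of $\tau$ and $-\tau$, we find that
\begin{equation}\label{hyperbolic}
\Im\big(f'(x)\overline{f(x)}\big)=\int_\R e^{(3-2j)\sigma}\int_0^\infty e^{-2Re^\sigma\cosh\tau}\,\Im\big[Q_\sigma(\zeta)\sinh\zeta\big]\,d\tau\,d\sigma .
\end{equation}
We will show that the inner integral is positive for every $\sigma\ne0$. Fix such a $\sigma$, so that $\Im W_0=\sinh\alpha|\sigma|\,\sin\alpha\delta>0$.

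The map $\zeta\mapsto W=\cosh\alpha\zeta$ takes the half-strip $\Sigma=\{\Re\zeta>0,\ 0<\Im\zeta<\pi/\alpha\}$ conformally onto the upper half-plane. The map $M=(W-W_0)/(W-\overline{W_0})$ takes that half-plane onto the unit disk, and takes the vertical ray $\Lambda=\{W_0+iy:y\ge0\}$ onto $[0,1)$. Let $\Sigma'$ be the set of $\zeta\in\Sigma$ with $W\notin\Lambda$. It is simply connected and contains no pole of $Q_\sigma$. Hence $Q_\sigma(\zeta)\sinh\zeta$ has a primitive $\Phi$ on $\Sigma'$, which extends continuously to the three sides of $\Sigma$. Normalize it by $\Phi(0)=0$.

On the sides of $\Sigma$ the variable $W$ is real, and so $Q_\sigma>0$. It follows that $\Phi$ is real on the lower side and on the vertical side. On the upper side we have $\Im\sinh\zeta>0$, so that $\Im\Phi$ increases from $0$. Thus $\Im\Phi\ge0$ on all three sides, which correspond to $|M|=1$, $M\ne1$.

In the variable $M$ we have
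\[
d\Phi=\frac{\sinh\zeta}{\alpha\sinh\alpha\zeta}\cdot\frac1{2i\Im W_0}\cdot\frac{dM}{M}.
\]
The first factor has positive real part by Lemma \ref{quadrant}. Hence $\Im\Phi$ is strictly decreasing along every radius of the disk other than $[0,1)$. Since its boundary values are nonnegative, we conclude that $\Im\Phi>0$ on $\Sigma'$.

Next we check that $\tau+i\theta\in\Sigma'$ for all $\tau>0$. We have $\Re W=\cosh\alpha\tau\cos\alpha\theta>0$, because $\alpha\theta<\pi/2$. If $W\in\Lambda$, then $\cosh\alpha\tau\cos\alpha\theta=\cosh\alpha\sigma\cos\alpha\delta$, which forces $\alpha\delta<\pi/2$. As $\theta<\delta$, it also forces $\tau<|\sigma|$. But then $\Im W=\sinh\alpha\tau\sin\alpha\theta<\Im W_0$, a contradiction.

Now $\Im\Phi(i\theta)=0$, and $\Phi(\tau+i\theta)$ is bounded because $Q_\sigma(\zeta)\sinh\zeta=O(e^{(1-2\alpha)\tau})$. An integration by parts shows that the inner integral in \eqref{hyperbolic} equals
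\[
2Re^\sigma\int_0^\infty e^{-2Re^\sigma\cosh\tau}\,\sinh\tau\;\Im\Phi(\tau+i\theta)\,d\tau>0 ,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{kernels}
Let $n$ and $m$ be given by \eqref{nmd}, and let $d(t)=\cosh\alpha t-\cos\alpha\delta$. Then $n>m>0$ on $\R$, and $n/d$ is bounded with a positive derivative.
\end{lemma}

\begin{proof}
For real $p$ define
\[
e_p(t)=e^{pt}-\cos p\delta-\frac t\delta\sin p\delta=\frac{t^2+\delta^2}{\delta}\int_0^pe^{\sigma t}\sin((p-\sigma)\delta)\,d\sigma .
\]
The two expressions agree because, as functions of $p$, both solve $y''+\delta^2y=(t^2+\delta^2)e^{pt}$ with $y(0)=y'(0)=0$. Since $\kappa^{-1}\sin\alpha\delta=\pi$ and $b\sin\delta=\pi-\delta$, we have
\[
n=\kappa^{-1}e_\alpha+b\,e_{-1},\qquad m=\kappa^{-1}e_\alpha-b\,e_1,\qquad d=\tfrac12(e_\alpha+e_{-\alpha}).
\]
For $p=1$ and $p=\alpha$, let $S_p(\sigma)=\sin((p-|\sigma|)\delta)/\sin p\delta$ if $|\sigma|<p$, and $S_p(\sigma)=0$ otherwise. These functions are nonnegative, because $\alpha\delta<\pi$. With $c(t)=(t^2+\delta^2)/\delta$ we get
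\begin{align*}
n(t)&=c(t)\Big[\pi\int_0^\infty e^{\sigma t}S_\alpha(\sigma)\,d\sigma+(\pi-\delta)\int_{-\infty}^0e^{\sigma t}S_1(\sigma)\,d\sigma\Big],\\
m(t)&=c(t)\int_0^\infty e^{\sigma t}\big[\pi S_\alpha(\sigma)-(\pi-\delta)S_1(\sigma)\big]\,d\sigma,\\
d(t)&=c(t)\,\frac{\sin\alpha\delta}2\int_\R e^{\sigma t}S_\alpha(\sigma)\,d\sigma .
\end{align*}
On $(0,1)$ the logarithmic derivative of $S_1/S_\alpha$ is $\delta\cot((\alpha-\sigma)\delta)-\delta\cot((1-\sigma)\delta)<0$. So this even ratio decreases in $|\sigma|$ from the value $1$ at the origin. In particular $S_1\le S_\alpha$, and hence $n>m>0$.

Finally, let $k(\sigma)=\pi$ for $0\le\sigma<\alpha$, and $k(\sigma)=(\pi-\delta)S_1(\sigma)/S_\alpha(\sigma)$ for $-\alpha<\sigma<0$. This function is bounded, nondecreasing and not constant. If $V$ is a random variable with density proportional to $e^{\sigma t}S_\alpha(\sigma)$, then
\[
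\frac{n(t)}{d(t)}=\frac2{\sin\alpha\delta}\,\Ee[k(V)],\qquad \Big(\frac nd\Big)'(t)=\frac2{\sin\alpha\delta}\operatorname{Cov}\big(V,k(V)\big)>0 ,
\]
which completes the proof.
\end{proof}

\end{document}
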